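\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bV}{\overline{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Bal}{\mathrm{Bal}}
\numberwithin{equation}{section}

\begin{document}
\title[A quantum Knuth correspondence]
{A quantum Knuth correspondence for extremal weight modules and the Cauchy identity for Schur operators}
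\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon proved the Cauchy identity for Schur operators by a Knuth type correspondence for extremal weight crystals of type $A_{+\infty}$. We lift his theorem from crystals to modules. We construct an explicit orthogonal isomorphism between completed tensor products of quantum matrix spaces, which commutes with three quantum (super)groups and reduces to such a correspondence at $q=0$. All three alphabets may be $\Z_2$-graded, and for complex $q$ other than roots of unity we determine exactly when the isomorphism exists. We also show that tensor products of extremal weight modules, which are not semisimple in general, decompose after completion in the same way as their crystals.
\end{abstract}
\maketitle

\section{Introduction}
Let $s_\lambda$ denote multiplication by a Schur function on the ring of symmetric functions, and let $s_\lambda^\perp$ be its adjoint. The series $\mathscr{Q}({\bf x})=\sum_\lambda s_\lambda^\perp s_\lambda({\bf x})$ and $\mathscr{P}({\bf y})=\sum_\lambda s_\lambda s_\lambda({\bf y})$ satisfy the Cauchy identity for Schur operators
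\begin{equation}\label{cauchy}
\mathscr{Q}({\bf x})\mathscr{P}({\bf y})=\mathscr{P}({\bf y})\mathscr{Q}({\bf x})\prod_{i,j}(1-x_iy_j)^{-1}.
\end{equation}
Its matrix coefficients have bijective proofs due to Sagan and Stanley \cite{SS} and to Fomin \cite{Fo}.

Kwon \cite{K09,Kw} related \eqref{cauchy} to the crystals of Kashiwara's extremal weight modules \cite{Ka} over $U_q(\gl_{>0})$. For linearly ordered $\Z_2$-graded sets $\A$ and $\B$, let $\M_{\A,\B}$ be the set of matrices of the super RSK correspondence. The main theorem of \cite{Kw} provides a bijection
\begin{equation}\label{bij}
\M_{\A,\N}\times\M_{\B,\N^\vee}\longrightarrow\M_{\B,\N^\vee}\times\M_{\A,\N}\times\M_{\A,\B},
\end{equation}
written $(X,Y)\mapsto(Y',X',Z)$, which preserves the weights for $\A$ and $\B$ and satisfies $u_Xu_Y=t^{|Z|}u_{Y'}u_{X'}$ in a plactic algebra. This algebra is defined by the Knuth relations for the $u_i$ and for the $u_{i^\vee}$, together with
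\begin{equation}\label{quad}
u_iu_{j^\vee}=u_{j^\vee}u_i\ \ (i\ne j),\qquad u_{i+1}u_{(i+1)^\vee}=u_{i^\vee}u_i,\qquad u_1u_{1^\vee}=t.
\end{equation}
For even alphabets, the compatibility of correspondences of this kind with further crystal structures is studied in \cite{K10} and \cite{IMS}.

The Robinson--Schensted correspondence is the value at $q=0$ of an isomorphism of modules \cite{DJM}, and one may ask the same of \eqref{bij}. There is an obstruction. Let $V_{\mu,\nu}$ be the extremal weight module attached to a pair of partitions. Kwon and Lee \cite{KL} determined the socle filtrations of tensor products of these modules. They showed that $V_{\mu,\emptyset}\ot V_{\emptyset,\nu}$ is indecomposable, although its crystal is usually disconnected, and that the Grothendieck ring is commutative, so that it does not detect \eqref{cauchy}. Understanding this difference between modules and crystals is one of their stated motivations.

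In this paper we show that completion removes the obstruction. Let $\F_{\A,\B}$ be the quantum matrix space, with basis indexed by $\M_{\A,\B}$, and let $\cC$ be the set $\N$ with an arbitrary $\Z_2$-grading. Our main result (Theorem \ref{main}) is an explicit orthogonal isomorphism of completed tensor products
\[
\Phi:\F_{\A,\cC}\ot\F_{\B,\cC^\vee}\longrightarrow\F_{\B,\cC^\vee}\ot\F_{\A,\cC}\ot\F_{\A,\B},
\]
which commutes with the quantum (super)groups of all three alphabets. For complex $q$, not a root of unity, such an isomorphism exists if and only if the condition \eqref{star} of Section \ref{compl} holds. For even $\cC$ the condition is $|q|<1$, and $\Phi$ is unitary when $q$ is real. For even $\cC$ and formal $q$, the reduction of $\Phi$ modulo $q$ is a bijection \eqref{bij}. It satisfies both conclusions of \cite[Theorem 5.1]{Kw} in a stronger form: it preserves the Knuth classes for $\A$ and $\B$ rather than only the weights, and it requires only the relations \eqref{quad}. We also prove that the completed extremal weight modules are irreducible, and that their tensor products decompose by the non-commutative Littlewood--Richardson rule of their crystals (Theorem \ref{irred} and Corollary \ref{LR}).

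The starting point is the braiding of the natural module with its dual. After completion it acquires a one-dimensional kernel, and the evaluation map completes it to an orthogonal isomorphism. For even $\cC$ this isomorphism sends $v_i\ot v_{j^\vee}$ to $v_{j^\vee}\ot v_i$ for $i\neq j$, and
\[
v_i\ot v_{i^\vee}\mapsto q\,v_{i^\vee}\ot v_i+(1-q^2)\sum_{k<i}(-q)^{i-k-1}v_{k^\vee}\ot v_k+\sqrt{1-q^2}\,(-q)^{i-1}.
\]
At $q=0$ these are the relations \eqref{quad} with $t=1$.

Several ingredients have precedents. The passage from one such isomorphism to all tensor powers follows the pattern of Heisenberg categorification \cite{Kh,LS,BSW}. Hecke $R$-matrices on Hilbert spaces, together with a distinguished unit vector in a twofold tensor product, appear in Neretin's construction of traces \cite{Ne}. Lemma \ref{dense} is a relative of the saturated crystal valuations of \cite{KL}. The algorithm that we obtain at $q=0$ is a form of the growth rules of \cite{SS,Fo}, and we claim no originality for it. To our knowledge, the lift to $q\neq0$, its exact range and the complete reducibility are new.

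Section 2 fixes notation. Section 3 treats mixed tensor spaces, and Section 4 their irreducible summands. Section 5 contains the main theorem.

\section{Preliminary}
\subsection{Words and matrices}
An \emph{alphabet} is an at most countable linearly ordered $\Z_2$-graded set. The dual alphabet $\A^\vee=\{a^\vee\mid a\in\A\}$ has the same parities and the reverse order. For a word $w=w_1\cdots w_r$ put $w^\vee=w_r^\vee\cdots w_1^\vee$, where $a^{\vee\vee}=a$.

The set $\M_{\A,\B}$ consists of the finitely supported $\A\times\B$ matrices $X$ over $\Z_{\ge0}$ with $X_{ab}\le1$ whenever $a$ and $b$ have different parities. We write $|X|$ for the sum of the entries and $X^\top$ for the transpose. The word $w(X)$ is read row by row, in increasing order of $a$. Row $a$ contributes $X_{ab}$ copies of each $b$, in weakly decreasing order if $a$ is even and in weakly increasing order if $a$ is odd. These letters form the \emph{block} $a$ and carry the \emph{label} $a$. As in \cite{Kw}, $u_X$ is the product of the generators along $w(X)$.

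The standardization of a word numbers its letters $1,2,\dots$ in increasing order, equal even letters from right to left and equal odd letters from left to right. Two words are \emph{Knuth equivalent}, written $w\sim w'$, if they have the same content and their standardizations are Knuth equivalent permutations \cite{Fu}.

\subsection{Completions}\label{compl}
Throughout, $\cC$ is the ordered set $\N=\{1<2<\cdots\}$ with a $\Z_2$-grading. We treat two cases at once.
\begin{itemize}
\item[(A)] $\Bbbk=\mathbb{C}$, the number $q\in\mathbb{C}^\times$ is not a root of unity, and $\ell(S)=\ell^2(S)$ for a countable set $S$.
\item[(F)] $\Bbbk=\Q((q))$ with the $q$-adic absolute value, $\cC$ is even, and $\ell(S)$ is the space of families in $\Bbbk^S$ tending to $0$, with the supremum norm.
\end{itemize}
We give $\ell(S)$ the symmetric \emph{bilinear} form for which the standard basis $(v_s)$ is orthonormal. A linear map is \emph{orthogonal} if it is bounded, has a bounded inverse and preserves the forms. Tensor products of these spaces are always completed, so that $\ell(S)\ot\ell(S')=\ell(S\times S')$.

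For a letter $a$, put $q_a=q$ if $a$ is even and $q_a=-q^{-1}$ if $a$ is odd. In both cases $q_a-q_a^{-1}$ equals $z:=q-q^{-1}$. The condition on $(\cC,q)$ that we need is the existence of $C>0$ and $0<\rho<1$ with
\begin{equation}\label{star}
|q_kq_{k+1}\cdots q_{i-1}|\le C\rho^{\,i-k}\qquad(1\le k<i).\tag{$*$}
\end{equation}
It holds in case (F). In case (A) with $|q|<1$, it says that for some $l$, any $l$ consecutive letters of $\cC$ include more even than odd ones. For $|q|>1$ the parities are exchanged, and for $|q|=1$ it never holds.

In case (A) we fix square roots once and for all, positive for positive numbers. In case (F) we take them in the group $\Gamma=\bigcup_{e\in\Z}(-q)^e(1+q\Q[[q]])$, and we write $\xi\equiv\eta$ if all coefficients of $\xi-\eta$ lie in $q\Q[[q]]$.

\begin{lem}\label{unit}
In case {\rm(F)}, a vector $\xi$ with $\langle\xi,\xi\rangle=1$ has coefficients in $\Q[[q]]$. If the coefficient of $v_s$ is the only one of least valuation and lies in $\Gamma$, then $\xi\equiv v_s$.
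\end{lem}
\begin{proof}
A nonempty sum of squares of nonzero rationals is nonzero. So the valuation of $\langle\xi,\xi\rangle$ is twice the least valuation of a coefficient.
\end{proof}
In particular, an orthogonal map and its inverse can be reduced modulo $q$.

\subsection{Quantum groups and Hecke algebras}
For an alphabet $\X$, let $V_\X$ have basis $(v_a)_{a\in\X}$, and let $V_\X^m$ be its $m$-th tensor power, with basis $(v_w)$ indexed by words. The algebra $U_q(\X)$ has generators $\omega_a^{\pm1}$ for $a\in\X$, and $e_a,f_a$ for each $a$ with an immediate successor $a^+$. Put $K_a=\omega_a\omega_{a^+}^{-1}$. The action on $V_\X$ and the coproduct are
\begin{gather*}
\omega_av_b=q_a^{\delta_{ab}}v_b,\qquad e_av_b=\delta_{a^+b}\,v_a,\qquad f_av_b=\delta_{ab}\,v_{a^+},\\
\Delta\omega_a=\omega_a\ot\omega_a,\qquad \Delta e_a=1\ot e_a+e_a\ot K_a^{-1},\qquad\Delta f_a=f_a\ot1+K_a\ot f_a.
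\end{gather*}
For even $\cC$ we have $U_q(\cC)=U_q(\gl_{>0})$. For graded alphabets, $U_q(\X)$ is the form of the quantum general linear superalgebra called a generalized quantum group in \cite{KOS}. Apart from weight considerations, the only relation we use is $[e_a,f_a]=(K_a-K_a^{-1})/z$.

The Hecke algebra $\cH_m$ has generators $T_1,\dots,T_{m-1}$, subject to the braid relations and $T_i^2=zT_i+1$, and basis $(T_x)_{x\in S_m}$. It acts on $V_\X^m$, with $T_i$ acting in positions $i,i+1$ by
\begin{equation}\label{T}
T(v_a\ot v_b)=q_a^{\delta_{ab}}\,v_b\ot v_a+[a<b]\,z\,v_a\ot v_b .
\end{equation}
Here $[a<b]$ is $1$ if $a<b$ and $0$ otherwise. The operator $T$ is symmetric and commutes with $U_q(\X)$, as one checks on $V_\X^2$ (cf.\ \cite{Ji}). The algebra $\cH_m$ is split semisimple. Its simple modules $S^\mu$ are self-dual, and induction and restriction are governed by the Littlewood--Richardson coefficients $c^\lambda_{\mu\nu}$ (see \cite{GP}). We label them so that $T_i=q$ on $S^{(m)}$.

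For $\cC$ and $\cC^\vee$ we always use the completed spaces $V=V_\cC=\ell(\cC)$ and $\bV=V_{\cC^\vee}=\ell(\cC^\vee)$. Put
\[
\kappa_i=\sqrt{1-q_i^2},\qquad\gamma_i=\kappa_{i+1}/\kappa_i,\qquad\theta_i=\kappa_i\prod_{l<i}(-q_l).
\]
Since $\kappa_i^2=-zq_i$, we have $\gamma_i^2=q_{i+1}/q_i$ and
\begin{equation}\label{theta}
\theta_{i+1}/\theta_i=-q_i\gamma_i=-q_{i+1}/\gamma_i .
\end{equation}
The algebra $U=U_q(\cC)$ acts on $\bV$ by
\[
\omega_iv_{j^\vee}=q_i^{-\delta_{ij}}v_{j^\vee},\qquad e_iv_{j^\vee}=\delta_{ij}\gamma_i^{-1}v_{(i+1)^\vee},\qquad f_iv_{j^\vee}=\delta_{i+1,j}\gamma_iv_{i^\vee}.
\]
This is the dual of $V$ with respect to the pairing $\ve$ below. Up to rescaling the basis, these are the operators of $U_q(\cC^\vee)$, so they commute with $\cH_n$ on $\bV^n$. On $V$ and $\bV$ the transpose of $f_i$ is
\begin{equation}\label{transp}
f_i^\top=q_i^{-1}K_ie_i .
\end{equation}
Since $\Delta(K_ie_i)=K_ie_i\ot1+K_i\ot K_ie_i$, this formula holds on all their tensor products.

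\section{Mixed tensor spaces}
\subsection{The Heisenberg relation}
Define $\ve:V\ot\bV\to\Bbbk$ and $R:V\ot\bV\to\bV\ot V$, at first on finite sums, by
\begin{align*}
\ve(v_i\ot v_{j^\vee})&=\delta_{ij}\theta_i,\\
R(v_i\ot v_{j^\vee})&=q_i^{\delta_{ij}}v_{j^\vee}\ot v_i+\delta_{ij}\,z\sum_{k<i}\frac{\theta_i}{\theta_k}\,v_{k^\vee}\ot v_k .
\end{align*}
A subscript $i$ on $\ve$, $R$ or $T$ means that the map acts in positions $i,i+1$ of the tensor to which it is applied.

\begin{lem}\label{rel}
The following hold on finite sums.
\begin{itemize}
\item[(1)] $\ve_1R_2=\ve_2T_1$ on $V^2\ot\bV$, and $\ve_2R_1=\ve_1T_2$ on $V\ot\bV^2$.
\item[(2)] $R_1R_2T_1=T_2R_1R_2$ on $V^2\ot\bV$, and $R_2R_1T_2=T_1R_2R_1$ on $V\ot\bV^2$.
\item[(3)] $\ve_1\ve_2T_1=\ve_1\ve_2T_3$ on $V^2\ot\bV^2$.
\item[(4)] The maps $\ve$ and $R$ are $U$-linear.
\end{itemize}
\end{lem}
\begin{proof}
(1) The two sides of the first and of the second identity are given respectively by
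\begin{align*}
v_i\ot v_j\ot v_{k^\vee}&\mapsto\delta_{ik}q_i^{\delta_{ij}}\theta_iv_j+\delta_{jk}[i<j]\,z\theta_jv_i,\\
v_i\ot v_{j^\vee}\ot v_{k^\vee}&\mapsto\delta_{ik}q_i^{\delta_{ij}}\theta_iv_{j^\vee}+\delta_{ij}[k<i]\,z\theta_iv_{k^\vee}.
\end{align*}

(2) On $V^3\ot\bV$, part (1) gives $\ve_1R_2R_3=\ve_3T_2T_1$. By the braid relation,
\[
\ve_1R_2R_3T_2=\ve_3T_1T_2T_1=T_1\ve_1R_2R_3=\ve_1T_3R_2R_3.
\]
The first identity follows because $\ve$ is nondegenerate. On $V\ot\bV^3$ we have $\ve_3R_2R_1=\ve_1T_2T_3$, and hence $\ve_3R_2R_1T_2=\ve_1T_3T_2T_3=\ve_3T_1R_2R_1$. This gives the second.

(3) By (1), both sides equal $(\ve\ot\ve)R_2$.

(4) Both maps preserve weights. For $\ve$ it remains to see that it kills $f_i(v_i\ot v_{(i+1)^\vee})$ and $e_i(v_{i+1}\ot v_{i^\vee})$, which is \eqref{theta}. Hence $\ve_1R_2=\ve_2T_1$ is $U$-linear. This means that $\ve_1(K_i\ot[f_i,R])=0$ and $\ve_1(1\ot[e_i,R])=0$, and we use nondegeneracy again.
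\end{proof}

\begin{prop}\label{heis}
If \eqref{star} holds, then $(R,\ve)$ extends to an orthogonal isomorphism of $U$-modules
$V\ot\bV\to(\bV\ot V)\oplus\Bbbk$.
If \eqref{star} fails, there is no bounded $U$-linear bijection between these two modules.
\end{prop}
\begin{proof}
Assume \eqref{star}. Basis vectors of nonzero weight are permuted, so we consider weight zero. Put $b_0=1$ and $b_k=z/\theta_k$ for $k\ge1$, where the index $0$ stands for the summand $\Bbbk$. The matrix of $(R,\ve)$ has $(k,i)$-entry $b_k\theta_i$ for $0\le k<i$, $q_i$ for $k=i$, and $0$ for $k>i$. By \eqref{star} the entries are $O(\rho^{i-k})$. So the matrix and its transpose are norm convergent sums of weighted shifts, and are bounded.

Put $\pi_i=(q_1\cdots q_i)^2$, which tends to $0$. Then $\theta_i^2=\pi_{i-1}-\pi_i$, and $b_k^2=\pi_k^{-1}-\pi_{k-1}^{-1}$ for $k\geq1$. Hence
\[
\sum_{0\le k<i}b_k^2=\pi_{i-1}^{-1},\qquad\sum_{i>k}\theta_i^2=\pi_k .
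\]
Column $i$ has square $\theta_i^2/\pi_{i-1}+q_i^2=1$. Row $0$ has square $\pi_0=1$, and row $k\ge1$ has square $q_k^2+b_k^2\pi_k=1$. The products of columns $i<j$ and of rows $k<l$ are
\[
\frac{\theta_j}{\theta_i}\,(\kappa_i^2+zq_i)=0,\qquad b_k\theta_l\Bigl(q_l+\frac{zq_l^2}{\kappa_l^2}\Bigr)=0 .
\]
Thus the transpose is the inverse.

Conversely, in case (A), let $G$ be a bounded $U$-linear bijection, and let $G_1$ be its component in $\bV\ot V$. By \eqref{theta}, a vector of weight zero killed by all $f_i$ has coefficients proportional to $(\theta_i)$ in $V\ot\bV$, and to $(\theta_i^{-1})$ in $\bV\ot V$. Considering $G^{-1}(1)$, we get $(\theta_i)\in\ell^2$. Therefore $\bV\ot V$ has no such nonzero vector.

By weights, $G_1=gR$ on $v_1\ot v_{2^\vee}$ for some $g\ne0$. The submodule generated by this vector contains every $v_i\ot v_{j^\vee}$ with $i\ne j$. Indeed, either index can be raised by one as long as it does not meet the other, and $f_1f_2(v_2\ot v_{3^\vee})$ is a nonzero multiple of $v_2\ot v_{1^\vee}$. So $G_1-gR$ vanishes on these vectors. Then $(G_1-gR)(v_i\ot v_{i^\vee})$ is killed by all $f_j$, and is zero. Hence $R$ is bounded.

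Put $\sigma_i=\sum_{k\le i}|\theta_k|^{-2}$. Boundedness gives $\sigma_{i-1}\le C|\theta_i|^{-2}$ for some $C>0$, so $\sigma_i\ge(1+C^{-1})\sigma_{i-1}$. For $k<i$ we obtain
$C|\theta_i|^{-2}\ge(1+C^{-1})^{i-1-k}|\theta_k|^{-2}$, which implies \eqref{star}.
\end{proof}

From now on we assume \eqref{star}, unless stated otherwise.

\subsection{Higher tensor powers}
Write $T_i$ and $T'_j$ for the Hecke generators acting on powers of $V$ and of $\bV$, respectively. Let $R_{r,s}:V^r\ot\bV^s\to\bV^s\ot V^r$ be the product of the $rs$ maps $R$ which carry each $\bV$ across each $V$. For $0\le k\le\min(m,n)$ put
\[
E_k=E_k^{m,n}=R_{m-k,n-k}\,\ve_{m-k+1}\cdots\ve_{m-1}\ve_m:\ V^m\ot\bV^n\longrightarrow\bV^{n-k}\ot V^{m-k}.
\]
A permutation $x$ acts on words by moving the letter in position $r$ to position $x(r)$. Let $D_{m,k}$ be the set of $x\in S_m$ such that $x^{-1}$ increases on $[1,m-k]$ and on $[m-k+1,m]$. Let $D'_{n,k}$ be the set of $y\in S_n$ such that $y^{-1}$ increases on $[k+1,n]$.

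Reading \eqref{quad} from left to right gives three moves on words:
\begin{equation}\label{moves}
i\,j^\vee\to j^\vee\,i\ \ (i\ne j),\qquad(i+1)\,(i+1)^\vee\to i^\vee\,i,\qquad1\,1^\vee\to\emptyset .
\end{equation}
In the first two moves we regard the letters as passing each other, each remembering its original position and its label. In the third we say that they \emph{cancel}. Different moves applicable to a word involve disjoint letters, and so commute. Hence the final word and the set of cancelled pairs do not depend on the order of the moves.

\begin{prop}\label{W}
The map
\[
W=\bigl(E_kT_xT'_y\bigr)_{k,x,y}:\ V^m\ot\bV^n\longrightarrow\bigoplus_k\ \bigoplus_{x\in D_{m,k},\ y\in D'_{n,k}}\bV^{n-k}\ot V^{m-k}
\]
is orthogonal. In case {\rm(F)}, $W(v_w\ot v_{w'})$ is congruent modulo $q$ to a basis vector $v_{w''}$ in one summand $(k,x,y)$. Here $w''$ is the final word obtained from $ww'$ by \eqref{moves}, and position $x^{-1}(m+1-s)$ of $w$ cancels position $y^{-1}(s)$ of $w'$ for $1\le s\le k$.
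\end{prop}
\begin{proof}
We show by induction on $m$ that $W$ is a composite of maps, each of which applies $(R,\ve)$ to two adjacent factors of one summand. The case $m=0$ is trivial.

Apply the map for $(m-1,n)$ to all factors but the first. The summand with index $(k,\bar x,\bar y)$ is $V\ot\bV^{s}\ot V^{r}$, where $s=n-k$ and $r=m-1-k$. Now apply $(R,\ve)$ in positions $1,\dots,s$ in turn, each time to the summand in which the first factor $V$ has survived. By Lemma \ref{rel}(1), the components of this map are $R_{1,s}\ot1$ and
\[
\ve_jR_{j-1}\cdots R_1=\ve_1T'_1\cdots T'_{j-1}\qquad(1\le j\le s).
\]
Since $(R_{1,s}\ot1)(1\ot E_k^{m-1,n})=E_k^{m,n}$, the first one yields the component of $W$ with index $(k,1\times\bar x,\bar y)$. For the others, Lemma \ref{rel}(1) gives
\[
\ve_1(1\ot R_{r,s})=R_{r,s-1}\,\ve_1R_2\cdots R_{r+1}=R_{r,s-1}\,\ve_{r+1}T_r\cdots T_1 .
\]
Together with Lemma \ref{rel}(2), this shows that
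\[
\ve_1T'_1\cdots T'_{j-1}(1\ot E_k^{m-1,n})=E_{k+1}^{m,n}\,T_r\cdots T_1\,T'_{k+1}\cdots T'_{k+j-1}.
\]
So we obtain the component with index $(k+1,x,y)$, where, in terms of simple transpositions,
\[
x=s_r\cdots s_1(1\times\bar x),\qquad y=s_{k+1}\cdots s_{k+j-1}\bar y .
\]
Lengths add in both products. Every index of $W$ occurs exactly once, the two kinds being distinguished by whether $x$ sends $1$ into the first or the second of its two intervals. This proves orthogonality.

In case (F), $(R,\ve)$ reduces modulo $q$ to \eqref{moves}. In the step above, $x$ moves the newly contracted factor $V$ to position $m-k$, and $y$ moves its partner to position $k+1$. The last assertion follows by the same induction.
\end{proof}

Let $L$ be a finite dimensional $\cH_m\ot\cH_n$-module. Denote by $\Bal_k(L)$ the $U$-module of linear maps $G:L\to\bV^{n-k}\ot V^{m-k}$ such that
\begin{equation}\label{bal}
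\begin{gathered}
GT_i=T_iG\quad(1\le i<m-k),\qquad GT'_{k+j}=T'_jG\quad(1\le j<n-k),\\
GT_{m-i}=GT'_i\quad(1\le i<k).
\end{gathered}
\end{equation}
By Lemma \ref{rel}(2) and (3), the map $E_k$ satisfies these equations.

\begin{cor}\label{frob}
The map $F\mapsto(E_kF)_k$ is a topological isomorphism of $U$-modules
\[
\Hom_{\cH_m\ot\cH_n}(L,V^m\ot\bV^n)\longrightarrow\bigoplus_k\Bal_k(L).
\]
\end{cor}
\begin{proof}
The map is natural and additive in $L$. By semisimplicity we may take $L=\cH_m\ot\cH_n$, so that the left side is $V^m\ot\bV^n$. Every element of $S_m$ is a length-additive product $x'x$ with $x'\in S_{m-k}\times S_k$ and $x\in D_{m,k}$. So the first and third equations of \eqref{bal} show that $G\in\Bal_k(L)$ is determined by its values on the spaces $T_x\ot\cH_n$. The second then shows that it is determined by its values at the $T_xT'_y$ with $y\in D'_{n,k}$. Evaluation at these elements is thus bounded and injective. Its composite with our map is $W$, which is invertible, and the assertion follows.
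\end{proof}

\section{Extremal weight modules}
\subsection{Irreducibility}
For partitions $\mu$ of $m$ and $\nu$ of $n$, choose primitive idempotents $p_\mu\in\cH_m$ and $p_\nu\in\cH_n$ belonging to $S^\mu$ and $S^\nu$. Put
\[
N=\bV^n\ot V^m,\qquad p=p_\nu\ot p_\mu,\qquad L_{\mu,\nu}=pN=L_{\emptyset,\nu}\ot L_{\mu,\emptyset}.
\]
The vectors $v_i$ and $v_{i^\vee}$ have weights $\epsilon_i$ and $-\epsilon_i$. Call a weight $\lambda=\sum\lambda_i\epsilon_i$ of $N$ \emph{full} if $\sum|\lambda_i|=m+n$. In this case $N_\lambda=\bV^n_{\lambda^-}\ot V^m_{\lambda^+}$, where $\lambda=\lambda^-+\lambda^+$ is the decomposition into negative and positive terms. A full weight is determined among the weights of $N$ by its nonzero coordinates. So the projection onto $N_\lambda$ is a polynomial in the $\omega_i$.

\begin{lem}\label{dense}
The submodule $N^\circ$ generated by the full weight spaces is dense in $N$.
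\end{lem}
\begin{proof}
We use induction on $n$. For $n=0$ all weights are full. For $n>0$, let $M_j\subset\bV^{n-1}\ot V^m$ be generated under the $e_i,f_i$ with $i<j$ by the full weight spaces supported in $[1,j]$. By induction $\bigcup_jM_j$ is dense. Moreover $v_{(j+1)^\vee}\ot M_j\subset N^\circ$, since these generators act trivially on $v_{(j+1)^\vee}$. We have
\begin{equation}\label{push}
f_i(v_{(i+1)^\vee}\ot\xi)=\gamma_i\,v_{i^\vee}\ot\xi+q_{i+1}\,v_{(i+1)^\vee}\ot f_i\xi .
\end{equation}
Let $\xi\in M_j$. Since $f_iM_i\subset M_{i+1}$, equations \eqref{push} and \eqref{theta} give
\[
v_{j^\vee}\ot\xi-\frac{\theta_l}{\theta_j}\,v_{l^\vee}\ot f_{l-1}\cdots f_j\xi\in N^\circ\qquad(l>j).
\]
Each word in $f_j\xi$ has exactly one letter of index greater than $j$, namely $j+1$. The later operators only rename this letter, so $\|f_{l-1}\cdots f_j\xi\|$ is independent of $l$. As $\theta_l\to0$, the closure of $N^\circ$ contains $v_{j^\vee}\ot M_j$. By \eqref{push} and descending induction on $i$, it contains $v_{i^\vee}\ot M_j$ for all $i\le j$. These spaces span a dense subspace of $N$.
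\end{proof}

\begin{thm}\label{irred}
The module $L_{\mu,\nu}$ has no closed submodule other than $0$ and itself. The space of bounded $U$-linear maps $L_{\mu,\nu}\to L_{\sigma,\tau}$ is $\Bbbk$ if $(\mu,\nu)=(\sigma,\tau)$, and is zero otherwise. In case {\rm(F)}, $L_{\mu,\nu}$ contains a copy of the extremal weight module $V_{\mu,\nu}$ whose $\Bbbk$-span is dense.
\end{thm}
\begin{proof}
For $s\ge0$ put
\[
\delta=\delta(s)=-(\epsilon_{s+1}+\cdots+\epsilon_{s+n})+(\epsilon_{s+n+1}+\cdots+\epsilon_{s+n+m}).
\]

\textsc{Step 1.} \emph{If $\lambda$ is full and supported in $[1,s]$, there are $u,u'\in U$ with $uN_\lambda\subset N_\delta$ and $u'u=1$ on $N_\lambda$.}

On a weight space of $V^m$ in which $j$ occurs $d>0$ times and $j+1$ does not occur, $e_jf_j$ is the nonzero scalar $(q_j^d-q_j^{-d})/z$. We can pass from $\lambda^+$ to $\delta^+$ by such steps, moving one copy of the largest letter to $s+n+m$, the next to $s+n+m-1$, and so on. This gives a monomial $F$ in the $f_j$ with $FV^m_{\lambda^+}\subset V^m_{\delta^+}$, and a monomial $E$ in the $e_j$ such that $EF$ is a nonzero scalar on $V^m_{\lambda^+}$.

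Now let $F$ act on $N_\lambda$. The resulting weight $\lambda^-+\delta^+$ is full, so all terms of $\Delta F$ which change the weight of the factor $\bV^n$ vanish. Thus $F$ acts as a nonzero multiple of $1\ot F$. Likewise $E$ acts on $N_{\lambda^-+\delta^+}$ as $1\ot E$. The same argument for $\bV^n$, with $e_j$ and $f_j$ exchanged, leads from $\lambda^-+\delta^+$ to $\delta$.

\textsc{Step 2.} \emph{Let $\mathcal{E}$ be generated by the $e_jf_j$ with $s<j<s+n+m$ and $j\ne s+n$. For fixed $m,n$, the spaces $pN_\delta$ are absolutely simple and pairwise non-isomorphic $\mathcal{E}$-modules.}

By \eqref{T}, $N_\delta$ is free of rank one over $\cH_n\ot\cH_m$, generated by the word $w_0$ whose two halves are decreasing. The operator $e_jf_j$ sends $v_w$ to $v_{w'}$ plus a multiple of $v_w$, where $w'$ is obtained by exchanging the indices $j$ and $j+1$. Hence $\mathcal{E}v_{w_0}=N_\delta$. So $\mathcal{E}$ acts as the whole commutant of $\cH_n\ot\cH_m$, and the claim follows.

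\textsc{Step 3.} Let $L'\ne0$ be a closed submodule of $L_{\mu,\nu}$. By \eqref{transp}, its orthogonal complement is a proper closed submodule of $N$. By Lemma \ref{dense}, $L'$ has a nonzero projection to some full weight space, and hence contains a nonzero vector of full weight. By Steps 1 and 2, it contains $pN_{\delta(s)}$ for all large $s$. By Step 1 again, it contains $pN_\lambda$ for every full $\lambda$. So it contains the dense subspace $pN^\circ$, and $L'=L_{\mu,\nu}$.

A nonzero bounded $U$-linear map $g:L_{\mu,\nu}\to L_{\sigma,\tau}$ is therefore injective with dense image. Comparing weights gives $|\mu|=|\sigma|$ and $|\nu|=|\tau|$. By Step 2, $(\mu,\nu)=(\sigma,\tau)$ and $g$ is a scalar $c$ on $pN_\delta$. Then $g-c$ is not injective, so $g=c$.

\textsc{Step 4.} In case (F), let $\lambda=(\mu_1,\mu_2,\dots,-\nu_2,-\nu_1,0,0,\dots)$, where only nonzero parts are listed. For large $s$, the part of $L_{\mu,\nu}$ with indices at most $s$ is a tensor product of two simple $U_q(\gl_s)$-modules \cite{Ji}, and $\lambda$ is a permutation of the sum of their highest weights. So the weight space for $\lambda$ is spanned by a vector which is extremal for all large $s$. Over $\Q(q)$ this vector generates a nonzero quotient of $V_{\mu,\nu}$, and $V_{\mu,\nu}$ is irreducible \cite[Section 1.2]{KL}. Density follows from Step 3.
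\end{proof}

\subsection{Non-commutative Littlewood--Richardson rule}
\begin{cor}\label{LR}
For all partitions $\mu,\nu,\sigma,\tau$,
\[
L_{\mu,\nu}\ot L_{\sigma,\tau}\simeq\bigoplus_{\zeta,\eta}L_{\zeta,\eta}^{\oplus d_{\zeta\eta}},\qquad
d_{\zeta\eta}=\sum_{\alpha,\beta,\gamma}c^\zeta_{\sigma\alpha}c^\mu_{\alpha\beta}c^\tau_{\beta\gamma}c^\eta_{\gamma\nu}.
\]
\end{cor}
\begin{proof}
Apply Corollary \ref{frob} to $L=S^\mu\ot S^\tau$, with $m=|\mu|$ and $n=|\tau|$. Restrict $S^\mu$ to $\cH_{m-k}\ot\cH_k$ and $S^\tau$ to $\cH_k\ot\cH_{n-k}$. The third equation of \eqref{bal} asks for a bilinear form $b$ on a pair of simple $\cH_k$-modules with $b(T_{k-i}\xi,\xi')=b(\xi,T_i\xi')$. The automorphism $T_i\mapsto T_{k-i}$ is inner and simple modules are self-dual. So such forms span a line if the two modules are isomorphic, and vanish otherwise. Hence
\[
L_{\mu,\emptyset}\ot L_{\emptyset,\tau}\simeq\bigoplus_{\alpha,\beta,\gamma}(L_{\emptyset,\gamma}\ot L_{\alpha,\emptyset})^{\oplus c^\mu_{\alpha\beta}c^\tau_{\beta\gamma}}.
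\]
Tensor with $L_{\emptyset,\nu}$ on the left and $L_{\sigma,\emptyset}$ on the right, and use the ordinary Littlewood--Richardson rule for Hecke algebras.
\end{proof}

These are the multiplicities for extremal weight crystals (see \cite{K09} and \cite[Section 4.3]{Kw}). Thus finite direct sums of the $L_{\mu,\nu}$ form a semisimple monoidal category. The assignment $[L_{\mu,\nu}]\mapsto s_\nu s_\mu^\perp$ identifies its Grothendieck ring with the ring generated by the operators in \eqref{cauchy}.

\section{Knuth correspondence and Cauchy identity}
\subsection{Quantum matrix spaces}
Let $\alpha=(\alpha_a)_{a\in\A}$ be a family of nonnegative integers with sum $m$, and let $i_1\le\cdots\le i_m$ be the sequence with content $\alpha$. Put $v_\alpha=v_{i_1^\vee}\ot\cdots\ot v_{i_m^\vee}$, and let $M_\alpha\subset V^m_{\A^\vee}$ be the span of its rearrangements. The word of $v_\alpha$ is weakly decreasing, so \eqref{T} gives
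\begin{equation}\label{chi}
T_xv_\alpha=\chi_\alpha(x)\,xv_\alpha,\qquad\chi_\alpha(x)=\prod_aq_a^{\,{\rm inv}_a(x)},
\end{equation}
where ${\rm inv}_a(x)$ counts the inversions of $x$ within the block $\{r\mid i_r=a\}$. Put
\[
P_\alpha=\prod_a\prod_{r=1}^{\alpha_a}(1+q_a^2+\cdots+q_a^{2r-2}).
\]
For an alphabet $\X$ we define
\begin{gather*}
\F_{\A,\X}=\bigoplus_\alpha\F_{\A,\X}(\alpha),\qquad\F_{\A,\X}(\alpha)=\Hom_{\cH_m}(M_\alpha,V_\X^m),\\
\langle f,g\rangle=P_\alpha^{-1}\langle f(v_\alpha),g(v_\alpha)\rangle\qquad(f,g\in\F_{\A,\X}(\alpha)).
\end{gather*}
The sum over $\alpha$ is orthogonal and is not completed. The algebra $U_q(\A^\vee)$ acts on the right by precomposition. For $\X=\cC$ or $\cC^\vee$, the algebra $U$ acts on the left.

For $X\in\M_{\A,\X}$ with row sums $\alpha$, put $\xi_X=\sum_w\prod_aq_a^{\,c_a(w)}v_w$. Here $w$ runs over the distinct rearrangements of $w(X)$ within its blocks, and $c_a(w)$ counts the pairs $r<s$ in block $a$ with $w_r<w_s$.

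\begin{lem}\label{basis}
The formula $\phi_X(v_\alpha)=\sqrt{P_\alpha}\;\xi_X/\sqrt{\langle\xi_X,\xi_X\rangle}$ defines an orthonormal (topological) basis $(\phi_X)$ of $\F_{\A,\X}(\alpha)$. In case {\rm(F)}, the coefficient of $v_{w(X)}$ in $\phi_X(v_\alpha)$ is the only one of least valuation, and it lies in $\Gamma$.
\end{lem}
\begin{proof}
By \eqref{chi} and a dimension count, $M_\alpha$ is induced from the character $\chi_\alpha$ of a parabolic subalgebra. So $f\mapsto f(v_\alpha)$ identifies $\F_{\A,\X}(\alpha)$ with the space of $\xi$ such that $T_r\xi=q_a\xi$ whenever $i_r=i_{r+1}=a$.

By \eqref{T}, this equation imposes two conditions on the coefficients of $\xi$. Exchanging letters $w_r>w_{r+1}$ multiplies the coefficient by $q_a$. If $w_r=w_{r+1}$ has parity different from that of $a$, the coefficient vanishes. So the solutions are the combinations of the $\xi_X$. These have disjoint supports, and $\langle\xi_X,\xi_X\rangle$ is a product of $q_a^2$-multinomial coefficients, hence nonzero. The valuation of a coefficient is least exactly when $c_a(w)$ is zero for even $a$ and maximal for odd $a$, that is, when $w=w(X)$.
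\end{proof}

Write $v_w^\vee=v_{w^\vee}$. For $\eta\in V^k_{\B^\vee}$ we have $(T_i\eta)^\vee=T_{k-i}\eta^\vee$. So $h\in\F_{\A,\B}$ of degree $k$ may be regarded as a bilinear form $h(\xi,\eta)=\langle h(\xi),\eta^\vee\rangle$ on $V^k_{\A^\vee}\times V^k_{\B^\vee}$, subject to $h(T_{k-i}\xi,\eta)=h(\xi,T_i\eta)$. In this way $U_q(\B^\vee)$ also acts on $\F_{\A,\B}$ by precomposition.

\subsection{Main result}
Fix weights $\alpha$ for $\A$ and $\beta$ for $\B$, with sums $m$ and $n$. The $(\alpha,\beta)$-weight space of $\F_{\A,\cC}\ot\F_{\B,\cC^\vee}$ is
\[
\Hom_{\cH_m\ot\cH_n}(M_\alpha\ot M_\beta,\,V^m\ot\bV^n).
\]
The $(\alpha,\beta)$-weight space of $\F_{\B,\cC^\vee}\ot\F_{\A,\cC}\ot\F_{\A,\B}$ is $\bigoplus_k\Bal_k(M_\alpha\ot M_\beta)$. Indeed, cutting words in two gives $M_\alpha=\bigoplus M_{\alpha'}\ot M_{\alpha''}$ and $M_\beta=\bigoplus M_{\beta''}\ot M_{\beta'}$, where $\alpha''$ and $\beta''$ have sum $k$. We identify $g\ot f\ot h$ with the map
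\begin{equation}\label{ident}
(\xi'\ot\xi'')\ot(\eta''\ot\eta')\longmapsto h(\xi'',\eta'')\,g(\eta')\ot f(\xi').
\end{equation}
The three equations \eqref{bal} are then the defining conditions for $f$, $g$ and $h$. On the triple product, $U_q(\A^\vee)$ acts through the coproduct on $f\ot h$, $U_q(\B^\vee)$ on $h\ot g$, and $U$ on $g\ot f$. We define
\[
\Phi(F)=(E_kF)_{k\ge0}.
\]

\begin{thm}\label{main}
Let $\A$ and $\B$ be nonempty alphabets.
\begin{itemize}
\item[(1)] If \eqref{star} holds, then
\[
\Phi:\F_{\A,\cC}\ot\F_{\B,\cC^\vee}\longrightarrow\F_{\B,\cC^\vee}\ot\F_{\A,\cC}\ot\F_{\A,\B}
\]
is an isomorphism of modules over $U_q(\A^\vee)$, $U_q(\B^\vee)$ and $U_q(\cC)$. It is orthogonal on each $(\alpha,\beta)$-weight space.
\item[(2)] If \eqref{star} fails, there is no $U_q(\cC)$-linear isomorphism which preserves the $(\alpha,\beta)$-weight spaces and is bounded on each of them.
\item[(3)] In case {\rm(F)}, the matrix of $\Phi$ has entries in $\Q[[q]]$, and
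\[
\Phi(\phi_X\ot\phi_Y)\equiv\phi_{Y'}\ot\phi_{X'}\ot\phi_Z\pmod q
\]
for a bijection $(X,Y)\mapsto(Y',X',Z)$ as in \eqref{bij}. The moves \eqref{moves} turn the labelled word $w(X)w(Y)$ into $w(Y')w(X')$, and $Z_{ab}$ is the number of cancelled pairs with labels $(a,b)$.
\item[(4)] For this bijection, $u_Xu_Y=t^{|Z|}u_{Y'}u_{X'}$ follows from \eqref{quad} alone, and
\[
w(X^\top)\sim w(Z^\top)\,w(X'^\top),\qquad w(Y^\top)\sim w(Y'^\top)\,w(Z).
\]
\end{itemize}
\end{thm}
\begin{proof}
(1) By Corollary \ref{frob}, $\Phi$ is a $U$-linear topological isomorphism on each weight space. Under \eqref{ident}, the other two algebras act on both sides by precomposition on $V^m_{\A^\vee}\ot V^n_{\B^\vee}$. They commute with $\Phi$, which is given by postcomposition.

It remains to compare the forms. For $G=(G_k)$ in the target, put
\[
J(G)=\frac1{\sqrt{P_\alpha}\sqrt{P_\beta}}\Bigl(G_k(T_xv_\alpha\ot T'_yv_\beta)\Bigr)_{k,\ x\in D_{m,k},\ y\in D'_{n,k}} .
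\]
Then
\begin{equation}\label{JW}
J\Phi(F)=W\Bigl(\frac{F(v_\alpha\ot v_\beta)}{\sqrt{P_\alpha}\sqrt{P_\beta}}\Bigr).
\end{equation}
By Proposition \ref{W}, it suffices to show that $J$ preserves the forms.

We have $xv_\alpha=v_{\alpha'}\ot v_{\alpha''}$ and $yv_\beta=v_w\ot v_{\beta'}$, where $w$ is a word of length $k$ in $\B^\vee$, say of content $\beta''$. By \eqref{chi}, the $(k,x,y)$-component of $J(g\ot f\ot h)$ is
\begin{equation}\label{comp}
\frac{\chi_\alpha(x)\chi_\beta(y)}{\sqrt{P_\alpha}\sqrt{P_\beta}}\,\langle h(v_{\alpha''}),v_{w^\vee}\rangle\ g(v_{\beta'})\ot f(v_{\alpha'}).
\end{equation}
Fix $\alpha',\alpha'',w,\beta'$. Then $x$ and $y$ are determined by their patterns on the blocks. These patterns range independently over the sets $D_{\alpha_a,\alpha''_a}$ and $D'_{\beta_b,\beta''_b}$ of minimal coset representatives. Hence
\[
\sum_x\chi_\alpha(x)^2=\frac{P_\alpha}{P_{\alpha'}P_{\alpha''}},\qquad\sum_y\chi_\beta(y)^2=\frac{P_\beta}{P_{\beta'}} .
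\]
Pair two vectors with components \eqref{comp}, and sum over $x,y$ and then over the remaining data. The result is
\[
\langle J(g\ot f\ot h),J(\tilde g\ot\tilde f\ot\tilde h)\rangle=\langle g,\tilde g\rangle\langle f,\tilde f\rangle\langle h,\tilde h\rangle ,
\]
as required.

(2) Restrict to a weight space with $m=n=1$ and apply Proposition \ref{heis}.

(3) By (1) and Lemma \ref{unit}, both $\Phi$ and $\Phi^{-1}$ have entries in $\Q[[q]]$. Let $\psi=\phi_{Y'}\ot\phi_{X'}\ot\phi_Z$ be any basis vector of the target. Each set of minimal coset representatives has a unique shortest and a unique longest element. So by \eqref{comp} and Lemma \ref{basis}, $J(\psi)$ has exactly one coefficient of least valuation, and it lies in $\Gamma$. It belongs to the basis vector $b_\psi$ with word $w(Y')w(X')$ in the summand determined by the condition
\begin{equation}\label{lead}
\begin{minipage}{0.8\textwidth}
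$w^\vee=w(Z)$, and the patterns of $x$ and $y$ are shortest on even blocks and longest on odd blocks.
\end{minipage}
\end{equation}
By Lemma \ref{unit}, $J(\psi)\equiv b_\psi$. The $b_\psi$ are distinct, since the $J(\psi)$ are mutually orthogonal.

On the other hand, \eqref{JW} and Lemmas \ref{unit} and \ref{basis} give
\[
J\Phi(\phi_X\ot\phi_Y)\equiv W(v_{w(X)}\ot v_{w(Y)}).
\]
By Proposition \ref{W}, the right side is congruent to a single basis vector. This vector must be some $b_\psi$, and then $\Phi(\phi_X\ot\phi_Y)\equiv\psi$. The resulting map is bijective because $\Phi$ is invertible modulo $q$.

By Proposition \ref{W} again, the final word is $w(Y')w(X')$, and its labels have contents $\beta'$ and $\alpha'$. The cancelled letters of $w(X)$ have labels of content $\alpha''$. When they are read from left to right, the labels of their partners spell $w^\vee=w(Z)$. This gives the description of $Z$.

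(4) The first assertion is immediate from (3). For the second, let $\rho_i$ be the decreasing list of the positions at which $w(X)$ has the letter $i$. Then $\rho_1\rho_2\cdots$ is the standardization of $w(X^\top)$.

Move the letters of $w(Y)$ to the left one at a time, beginning with the first, and update the lists $\rho_i$. A letter $j^\vee$ changes nothing if $\rho_j$ is empty. Otherwise it transfers the first entry $r$ of $\rho_j$ to $\rho_{j-1}$. It then transfers the largest entry $r'<r$ of $\rho_{j-1}$ to $\rho_{j-2}$, and so on. The process stops when there is no such entry, or when an entry is removed from $\rho_1$ and cancelled. The Knuth relations give the bumping rule
\[
\rho_{j-1}\,r\sim r'\,\widetilde\rho_{j-1},
\]
where $\widetilde\rho_{j-1}$ is $\rho_{j-1}$ with $r'$ replaced by $r$. If there is no $r'$, then $\rho_{j-1}r$ is already decreasing. So the old word $\rho_1\rho_2\cdots$ is Knuth equivalent to the new one, preceded by the cancelled position if there is one. In the end,
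\begin{equation}\label{bump}
\rho_1\rho_2\cdots\ \sim\ r_1\cdots r_k\;\rho'_1\rho'_2\cdots,
\end{equation}
where $r_s$ is the partner of the $s$-th cancelled letter of $w(Y)$, and the $\rho_i'$ are the final lists.

The labels of $\rho'_1\rho'_2\cdots$ spell $w(X'^\top)$. By \eqref{lead}, $y$ increases on the cancelled positions of an even block of $w(Y)$, and decreases on those of an odd block. By Proposition \ref{W}, the corresponding $r_s$ decrease in the first case and increase in the second. So the labels of $r_1\cdots r_k$ spell $w(Z^\top)$. A Knuth move never changes the relative order of two consecutive integers. Hence the right side of \eqref{bump} is the standardization of its word of labels, and $w(X^\top)\sim w(Z^\top)w(X'^\top)$.

For the last equivalence, let $\rho_i$ list the positions of $i^\vee$ in $w(Y)$ decreasingly, so that $\cdots\rho_2\rho_1$ is the standardization of $w(Y^\top)$. Move the letters of $w(X)$ to the right, beginning with the last. A letter $j$ transfers the last entry $r$ of $\rho_j$ to $\rho_{j-1}$, where it bumps the smallest entry $r'>r$, and now $r\,\rho_{j-1}\sim\widetilde\rho_{j-1}\,r'$. The cancelled positions accumulate at the right end, in increasing order of their partners. Their labels spell $w(Z)$, and we conclude as before.
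\end{proof}

Knuth equivalent words have the same content, so parts (3) and (4) imply \cite[Theorem 5.1]{Kw}. We do not assert that our bijection coincides with the particular composite of tableau bijections used there.

\begin{ex}
Let $\A=\{a<a'\}$ and $\B=\{b<b'\}$, where $a,b'$ are even and $a',b$ are odd. Let $X$ and $Y$ have entries $1$ in the columns of index $1$ and $2$, and $0$ elsewhere. Then
\[
w(X)w(Y)=2_a\,1_a\,1_{a'}\,2_{a'}\ 2^\vee_b\,1^\vee_b\,1^\vee_{b'}\,2^\vee_{b'}\ \longrightarrow\ 1^\vee_{b'}\,1_a ,
\]
and the nonzero entries of $Z$ are $Z_{a'b}=2$ and $Z_{ab'}=1$. The equivalences in (4) read $a'aa'a\sim a'a'a\cdot a$ and $b'bb'b\sim b'\cdot b'bb$, that is, $3241\sim3421$ and $4132\sim4312$.
\end{ex}

\begin{rem}
The completion cannot be omitted, since the algebraic tensor product of the natural module and its dual has no nonzero invariant vector. Part (3) requires an even $\cC$, since an odd letter gives $R$ the entry $-q^{-1}$.
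\end{rem}

\subsection{Cauchy identity for Schur operators}
Give $\F_{\A,\cC}(\alpha)$ the weight ${\bf x}^\alpha$ and $\F_{\B,\cC^\vee}(\beta)$ the weight ${\bf y}^\beta$. The multiplicity of $S^\lambda$ in $M_\alpha$ is the coefficient of ${\bf x}^\alpha$ in the super Schur function $s_\lambda({\bf x}_\A)$. So in the Grothendieck ring of Section 4, the classes of $\F_{\A,\cC}$ and $\F_{\B,\cC^\vee}$ are $\mathscr{Q}({\bf x}_\A)$ and $\mathscr{P}({\bf y}_\B)$. Taking classes in Theorem \ref{main}(1) gives
\[
\mathscr{Q}({\bf x}_\A)\mathscr{P}({\bf y}_\B)=\mathscr{P}({\bf y}_\B)\mathscr{Q}({\bf x}_\A)\,\frac{\prod_{|a|\ne|b|}(1+x_ay_b)}{\prod_{|a|=|b|}(1-x_ay_b)},
\]
where $|a|$ is the parity of $a$. For even $\A=\B=\N$ this is \eqref{cauchy}.

Finally, let $\cC$ be even and let $q$ be real with $0<|q|<1$. All entries of $\Phi$ are then real. So $\Phi$ extends to a unitary operator between the $\ell^2$-spaces of the two sides of \eqref{bij}. The squares of its entries form a doubly stochastic matrix which preserves the weights for all three alphabets, and give a randomized version of the correspondence.

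{\small
\begin{thebibliography}{BSW}
\bibitem[BSW]{BSW} J. Brundan, A. Savage, B. Webster, \emph{On the definition of quantum Heisenberg category}, Algebra Number Theory 14 (2020).
\bibitem[DJM]{DJM} E. Date, M. Jimbo, T. Miwa, \emph{Representations of $U_q(\gl(n,\mathbb{C}))$ at $q=0$ and the Robinson--Schensted correspondence}, in: Physics and Mathematics of Strings, World Scientific, 1990.
\bibitem[Fo]{Fo} S. Fomin, \emph{Schur operators and Knuth correspondences}, J. Combin. Theory Ser. A 72 (1995).
\bibitem[Fu]{Fu} W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.
\bibitem[GP]{GP} M. Geck, G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem[IMS]{IMS} T. Imamura, M. Mucciconi, T. Sasamoto, \emph{Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials}, arXiv:2106.11922.
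\bibitem[Ji]{Ji} M. Jimbo, \emph{A $q$-analogue of $U(\gl(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986).
\bibitem[Ka]{Ka} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. 73 (1994).
\bibitem[Kh]{Kh} M. Khovanov, \emph{Heisenberg algebra and a graphical calculus}, Fund. Math. 225 (2014).
\bibitem[KOS]{KOS} A. Kuniba, M. Okado, S. Sergeev, \emph{Tetrahedron equation and generalized quantum groups}, J. Phys. A 48 (2015).
\bibitem[Kw1]{K09} J.-H. Kwon, \emph{Differential operators and crystals of extremal weight modules}, Adv. Math. 222 (2009).
\bibitem[Kw2]{K10} J.-H. Kwon, \emph{Crystal bases of modified quantized enveloping algebras and a double RSK correspondence}, arXiv:1002.1509.
\bibitem[Kw3]{Kw} J.-H. Kwon, \emph{A plactic algebra of extremal weight crystals and the Cauchy identity for Schur operators}, J. Algebraic Combin. 34 (2011).
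\bibitem[KL]{KL} J.-H. Kwon, S.-H. Lee, \emph{Infinite-level Fock spaces, crystal bases, and tensor product of extremal weight modules of type $A_{+\infty}$}, arXiv:2501.07941.
\bibitem[LS]{LS} A. Licata, A. Savage, \emph{Hecke algebras, finite general linear groups, and Heisenberg categorification}, arXiv:1101.0420.
\bibitem[Ne]{Ne} Yu. A. Neretin, \emph{Some remarks on traces on the infinite-dimensional Iwahori--Hecke algebra}, arXiv:2101.02133.
\bibitem[SS]{SS} B. E. Sagan, R. P. Stanley, \emph{Robinson--Schensted algorithms for skew tableaux}, J. Combin. Theory Ser. A 55 (1990).
\end{thebibliography}}

\end{document}
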